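\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\father}[1]{\overleftarrow{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Deficiency indices on trees]
{A short proof of the dichotomy for deficiency indices of discrete
Schr\"odinger operators on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{deficiency indices, trees, adjacency matrix, discrete
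Schr\"odinger operators, boundary form, Carleman condition}

\begin{document}

\begin{abstract}
Gol\'enia and Schumacher showed that a discrete Schr\"odinger operator on a
locally finite tree with bounded weights is either self-adjoint or has
infinite deficiency indices. We prove this in a few lines, by cutting a single
deficiency vector into branches and counting the pieces. No perturbation
theory is needed. The argument also allows unbounded weights which satisfy the
Carleman condition along every ray, and it extends to graphs with a recursive
structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
On a graph of unbounded degree, the adjacency matrix need not determine a
unique quantum dynamics. Its deficiency indices tell how many boundary
conditions have to be imposed at infinity. On a tree with bounded weights, one
needs either none or infinitely many. The purpose of this note is to give an
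elementary reason for this.

Let us fix the setting. A \emph{weighted graph} $G=(E,V)$ consists of a
countable set $V$ and of a symmetric function $E:V\times V\to[0,\infty)$ which
vanishes on the diagonal. We write $x\sim y$, and speak of an \emph{edge}, when
$E(x,y)>0$. All our graphs are \emph{locally finite}: each vertex lies on
finitely many edges. A \emph{tree} is a connected graph without cycles. Let
$\Cc_c(G)$ be the space of finitely supported complex functions on $V$. The
\emph{adjacency matrix} and the \emph{Laplacian} act on it by
\[
(\Ac_Gf)(x):=\sum_{y\sim x}E(x,y)f(y),\qquad
(\Delta_Gf)(x):=\sum_{y\sim x}E(x,y)\bigl(f(x)-f(y)\bigr).
\]
For a \emph{potential} $\Vc:V\to\R$, the \emph{discrete Schr\"odinger
operators} $\Ac_G+\Vc$ and $\Delta_G+\Vc$ are understood as the closures in
$\ell^2(V)$ of the corresponding operators on $\Cc_c(G)$.

A closed, densely defined and symmetric operator $H$ has \emph{deficiency
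indices} $\eta_\pm(H):=\dim\ker(H^*\mp\rmi)$. Both vanish exactly when $H$ is
self-adjoint. For the operators above, complex conjugation exchanges the two
kernels, and we write $\eta(H)$ for their common dimension. The only result
from operator theory that we use is von Neumann's formula
\cite[Section X.1]{RS}, which is the direct sum decomposition
\begin{equation}\label{e:vN}
\Dc(H^*)=\Dc(H)\oplus\ker(H^*-\rmi)\oplus\ker(H^*+\rmi).
\end{equation}
In particular, $\Dc(H^*)/\Dc(H)$ has dimension $2\eta(H)$.

Trees with weights in $\{0,1\}$ whose adjacency matrix is not self-adjoint go
back to \cite{MO,Mu}; see also \cite{Gol}. For radial Jacobi matrices on
homogeneous trees, the deficiency spaces are described in \cite{KS}. The
general result is due to Gol\'enia and Schumacher \cite[Theorem 1.1]{GS}.

\begin{theorem}\label{t:main}
Let $G=(E,V)$ be a locally finite tree with bounded weights. Then, for every
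$\Vc:V\to\R$, both $\eta(\Ac_G+\Vc)$ and $\eta(\Delta_G+\Vc)$ belong to
$\{0,+\infty\}$.
\end{theorem}

The same authors later showed that the conclusion fails for general graphs:
there are antitrees with weights in $\{0,1\}$ and $\eta(\Ac_G)=1$, see
\cite{GS2}.

The only earlier proof of Theorem \ref{t:main} that we know of is the one in
\cite{GS}. It rests on a surgery lemma, which combines the stability of the
indices under bounded perturbations with their additivity over infinite direct
sums. With this lemma one constructs inductively a ray and nested subtrees of
positive index. Once their indices have stabilized, two further applications of
the lemma give a contradiction.

We keep from \cite{GS} the idea of cutting the tree into branches, but we cut
one vector instead of the operator. The form $q(f)=\im\langle f,H^*f\rangle$
equals $1$ on a normalized solution of $H^*f=\rmi f$. This value is shared among
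the branches issued from any sphere. If the sphere is far from the root, then
each share is small, because $f\in\ell^2(V)$. Hence many shares are positive,
and the corresponding pieces of $f$ are linearly independent modulo $\Dc(H)$.
Thus we need no surgery lemma, no operators on subtrees, and no inductive
construction.

The tools are classical. The form $q$ is the usual boundary form of extension
theory \cite[Section X.1]{RS}. Estimating it by a Wronskian is a standard route
to Carleman's criterion for Jacobi matrices, for which we refer to
\cite[Chapter VII]{Be}. A Green identity of this kind gives a criterion of
self-adjointness on trees in \cite[Lemma A.3]{BCC}. We also mention
\cite{GMNT}, where deficiency indices are localized by cut-off functions, and
\cite{KMN}, where those of a quantum graph are related to its ends.

Our proof uses little about the weights, and it yields a stronger statement
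which we have not found in the literature. A \emph{ray} is an infinite sequence
$x_0\sim x_1\sim\cdots$ of distinct vertices.

\begin{proposition}\label{p:carleman}
The conclusion of Theorem \ref{t:main} holds for every locally finite weighted
tree such that
\begin{equation}\label{e:carleman}
\sum_{k\in\N}\frac1{E(x_k,x_{k+1})}=+\infty,
\quad\text{for every ray }(x_k)_{k\in\N}.
\end{equation}
\end{proposition}

For the one-ended trees studied by Szwarc \cite{Sz}, the index is at most $1$,
so that \eqref{e:carleman} implies self-adjointness. A Carleman criterion for
these trees already appears there. On the half-line, \eqref{e:carleman} cannot
be weakened, see Remark \ref{r:sharp}.

The note is organized as follows. Section \ref{s:general} contains a counting
lemma, from which we derive Theorem \ref{t:main} in Section \ref{s:proof}. The
remaining parts are complements and are not needed for that proof. Section
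\ref{s:unbounded} treats unbounded weights, and Section \ref{s:recursive}
treats recursive graphs.

\medskip
\noindent\textbf{Notation:} We set $\N:=\{0,1,2,\dots\}$. The indicator function
of a set $X$ is $\bone_X$, and $\Dc(H)$ is the domain of $H$. Scalar products
are antilinear in the first variable.

\section{General results}\label{s:general}
\subsection{The operator and its adjoint}
We have $\Delta_G+\Vc=-(\Ac_G+\Vc')$ with $\Vc'(x):=-\Vc(x)-\sum_yE(x,y)$, and a
change of sign does not affect $\eta$. As the potential is arbitrary, we
consider from now on only
\[
H:=\Ac_G+\Vc,\qquad \eta:=\eta(H).
\]
Testing against the functions $\bone_{\{x\}}$, which span the core $\Cc_c(G)$,
shows that
\begin{equation}\label{e:adjoint}
(H^*f)(x)=\sum_{y\sim x}E(x,y)f(y)+\Vc(x)f(x),
\end{equation}
and that $\Dc(H^*)$ consists of all $f\in\ell^2(V)$ for which the right-hand
side is in $\ell^2(V)$.

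\subsection{The boundary form and deficiency indices}
For $f\in\Dc(H^*)$, set
\[
q(f):=\im\langle f,H^*f\rangle.
\]
Since $H$ is symmetric, $q$ vanishes on $\Dc(H)$.

\begin{lemma}\label{l:count}
Let $f=g+f_1+\dots+f_N$, where $g\in\Dc(H)$, $f_j\in\Dc(H^*)$, and
$\langle f_j,H^*f_k\rangle=\langle H^*f_j,f_k\rangle$ for $j\ne k$. Then
$q(f)=\sum_jq(f_j)$, and at most $2\eta$ terms of this sum are positive.
\end{lemma}

\begin{proof}
If $\langle u,H^*v\rangle=\langle H^*u,v\rangle$, then $q(u+v)=q(u)+q(v)$,
because the two cross terms are complex conjugates. This applies whenever
$u\in\Dc(H)$, by definition of the adjoint. Therefore
\[
q\Bigl(h+\sum_jc_jf_j\Bigr)=\sum_j|c_j|^2q(f_j),
\quad\text{for all }h\in\Dc(H)\text{ and }c_j\in\C.
\]
This gives the first claim. It also shows that a non-trivial linear combination
of those $f_j$ with $q(f_j)>0$ has $q>0$, and so is not in $\Dc(H)$. By
\eqref{e:vN}, there are at most $2\eta$ such $f_j$.
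\end{proof}

\section{The case of a tree}
\subsection{Spheres and branches}
Fix a root $\epsilon\in V$, and let $\ell(x)$ be the number of edges on the path
from $\epsilon$ to $x$. The \emph{spheres} $S_n:=\{x\in V\mid\ell(x)=n\}$ are
finite, as $G$ is locally finite. For $x\ne\epsilon$, the \emph{father}
$\father x$ is the vertex preceding $x$ on this path. The \emph{branch} $T_x$ is
the set of vertices whose path to $\epsilon$ contains $x$. The only edge leaving
$T_x$ is the one from $x$ to $\father x$.

\subsection{The dichotomy}\label{s:proof}
\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $0<\eta<\infty$. Take $f\in\Dc(H^*)$ with $H^*f=\rmi f$ and
$\norm f=1$, so that $q(f)=1$. For $x\ne\epsilon$, set $f_x:=\bone_{T_x}f$. Since
only one edge leaves $T_x$, \eqref{e:adjoint} gives $f_x\in\Dc(H^*)$ and
\begin{equation}\label{e:cut}
H^*f_x=\rmi f_x+E(x,\father x)
\bigl(f(x)\bone_{\{\father x\}}-f(\father x)\bone_{\{x\}}\bigr).
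\end{equation}
Hence $\langle f_y,H^*f_x\rangle=0$ whenever $T_x$ and $T_y$ are disjoint, and
\begin{equation}\label{e:small}
q(f_x)\le\norm{f_x}^2+E(x,\father x)\,|f(x)f(\father x)|.
\end{equation}
The branches $T_x$, $x\in S_{n+1}$, are disjoint and cover all but finitely many
vertices. Thus $f-\sum_{x\in S_{n+1}}f_x\in\Cc_c(G)\subseteq\Dc(H)$. Lemma
\ref{l:count} and \eqref{e:small} now yield
\[
1=\sum_{x\in S_{n+1}}q(f_x)
\le2\eta\,(1+\sup E)\sum_{\ell(y)\ge n}|f(y)|^2 .
\]
The right-hand side tends to $0$ as $n\to\infty$, which is absurd.
\end{proof}

\subsection{Unbounded weights}\label{s:unbounded}
When $E$ is unbounded, we let the level of the cut depend on the ray.

\begin{proof}[Proof of Proposition \ref{p:carleman}]
Suppose that $0<\eta<\infty$, and take $f$ and $f_x$ as above. The boundedness
of $E$ played no role in \eqref{e:cut} and \eqref{e:small}. Let $(x_k)_{k\in\N}$
be a ray starting at $\epsilon$. Since $\sum_k|f(x_k)f(x_{k+1})|\le\norm f^2$,
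condition \eqref{e:carleman} forces
\[
\liminf_{k\to\infty}E(x_k,x_{k+1})\,|f(x_k)f(x_{k+1})|=0.
\]
Moreover $\norm{f_{x_k}}\to0$. By \eqref{e:small}, the ray meets the set
$Z:=\{x\ne\epsilon\mid q(f_x)\le1/(4\eta)\}$.

Let $K$ be the connected component of $\epsilon$ in $V\setminus Z$. It contains
no ray starting at $\epsilon$, so it is finite by K\H{o}nig's lemma. The set
$S:=\{x\notin K\mid\father x\in K\}$ is then a finite subset of $Z$, and the
branches $T_x$, $x\in S$, partition $V\setminus K$. Lemma \ref{l:count} gives the
contradiction $1=\sum_{x\in S}q(f_x)\le1/2$.
\end{proof}

\begin{remark}\label{r:sharp}
Consider the half-line $V=\N$ with weights $a_k:=E(k,k+1)>0$. If
$\sum_k1/a_k<\infty$, then $\eta=1$ for some potential. Indeed, choose $u_k\in\C$
with $|u_0|^2=1/a_0$ and $|u_k|^2=1/a_{k-1}+1/a_k$ for $k\ge1$. Then
$u\in\ell^2(\N)$. Since $a_k|u_ku_{k+1}|\ge1$, the arguments can be chosen
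successively so that $a_k\im(\overline{u_k}u_{k+1})=1$ for all $k$. It follows
that
\[
\Vc(0):=0,\qquad
\Vc(k):=-\frac{a_{k-1}u_{k-1}+a_ku_{k+1}}{u_k}\quad(k\ge1)
\]
is real. We get $H^*u=a_0u_1\bone_{\{0\}}$ and $q(u)=1$, so $H$ is not
self-adjoint. Finally $\eta\le1$, because a solution of $H^*f=\rmi f$ is
determined by $f(0)$.
\end{remark}

\section{Recursive graphs}\label{s:recursive}
In \cite[Section 4]{GS}, the dichotomy is extended to graphs which can be cut
into pieces repeatedly. The same count handles this situation. Let $G=(E,V)$ be
any locally finite weighted graph and let $\Vc$ be a potential.

Given a partition $\Pc$ of $V$, consider the matrix with entries $E(x,y)$ when
$x$ and $y$ lie in different parts, and $0$ otherwise. Let
$\kappa(\Pc)\in[0,\infty]$ be its operator norm on $\ell^2(V)$, and set
$\kappa(X):=\kappa(\{X,V\setminus X\})$. As the entries are non-negative,
$\kappa(X)\le\kappa(\Pc)$ for $X\in\Pc$. For $B\subseteq V$, let $H_B$ be the
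Schr\"odinger operator with weights $E|_{B\times B}$ and potential $\Vc|_B$. We
call $X\subseteq V$ \emph{terminal} if it is contained in a set $B$ with
$\eta(H_B)=0$.

\begin{theorem}\label{t:recursive}
Let $(\Pc_n)_{n\in\N}$ be partitions of $V$, each refining the previous one.
Assume that:
\begin{enumerate}
\item[\rm(R1)] $\kappa(\Pc_n)<\infty$ for every $n\in\N$;
\item[\rm(R2)] if $X_0\supseteq X_1\supseteq\cdots$ with $X_n\in\Pc_n$, and no
$X_n$ is terminal, then $\bigcap_nX_n=\emptyset$ and $\sup_n\kappa(X_n)<\infty$.
\end{enumerate}
Then $\eta(\Ac_G+\Vc)\in\{0,+\infty\}$.
\end{theorem}

\begin{proof}
Suppose that $0<\eta<\infty$ and take $f$ as before. For $X\in\bigcup_n\Pc_n$,
set $f_X:=\bone_Xf$. Since $\kappa(X)<\infty$, we have $f_X\in\Dc(H^*)$, with
\[
(H^*f_X)(x)=\rmi f_X(x)+\sum_yE(x,y)\bigl(\bone_X(y)-\bone_X(x)\bigr)f(y).
\]
All the double sums below converge absolutely by (R1). We obtain
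\begin{equation}\label{e:qX}
q(f_X)=\norm{f_X}^2-\sum_{x\in X,\,y\notin X}E(x,y)
\im\bigl(\overline{f(x)}f(y)\bigr)
\le\bigl(1+\kappa(X)\bigr)\norm{f_X}.
\end{equation}
When we sum over $X\in\Pc_n$, the terms $(x,y)$ and $(y,x)$ cancel, so
$\sum_{X\in\Pc_n}q(f_X)=1$. If $X$ is terminal, then
$f_X|_B\in\Dc(H_B^*)=\Dc(H_B)$, so $q(f_X)=0$. For disjoint parts $X$ and $Y$,
\[
\langle f_X,H^*f_Y\rangle=\sum_{x\in X,\,y\in Y}E(x,y)\overline{f(x)}f(y)
=\langle H^*f_X,f_Y\rangle.
\]
By Lemma \ref{l:count}, a family of pairwise disjoint parts with $q(f_X)>0$ has
at most $2\eta$ members.

Hence each $\Pc_n$ has a part $Y_n$ with $q(f_{Y_n})\ge1/(2\eta)$. Any two of the
$Y_n$ are nested or disjoint, and no infinite subsequence is pairwise disjoint.
By Ramsey's theorem, some infinite subsequence is nested. Its members are not
terminal, so it extends to a chain as in (R2). Along this chain $\norm{f_X}\to0$
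and $\kappa(X)$ stays bounded, which contradicts \eqref{e:qX}.
\end{proof}

\begin{remark}
Let us compare with \cite[Theorem 4.1]{GS}, in the notation of
\cite[Definition 4.1]{GS}. There, a graph with bounded weights is cut into the
sets $B\setminus\bigcup_n\tilde W_n$, $U_n$ and $W_n\cup\tilde W_n$. The first is
terminal by (P1), and each of the others is terminal or is cut again. By
(P2)--(P5), one step removes a bounded number of edges at each vertex. So the
partitions $\Pc_n$ obtained after $n$ steps satisfy (R1).

Condition (R2) is not written in that definition. It corresponds to what the
last step of the proof in \cite{GS} uses: the successive differences of a nested
sequence of pieces must exhaust its first member, and the edges between them
must form a bounded perturbation. Some condition of this kind has to be
understood. Otherwise, one could take at every step a single vertex for $B$ and
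$W_0=V\setminus B$. This reproduces any connected graph, including the antitrees
of \cite{GS2}.
\end{remark}

\end{document}
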